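# Adiabatic preparation of a frustrated chiral superfluid at negative absolute temperature with a weak superflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons at negative absolute temperature in a triangular optical lattice simulate a frustrated antiferromagnet. Existing ways to prepare its chiral superfluid either cross a phase transition or rely on a sudden phase imprint. Here we give a protocol that inverts the temperature exactly on a bipartite lattice and then turns on the frustration while a weak superflow carries the condensate around the Lifshitz point. We prove that the Landau criterion holds along the whole path. Within the Gutzwiller approach this is true at every filling and every interaction strength in the superfluid phase. For the exact dynamics of $N$ bosons on a finite lattice at high filling, the chiral ground state is reached with an error that decays faster than any power of the ramp time, up to a term exponentially small in $N$. By contrast, a sudden imprint on any time-reversal-symmetric state leaves an infidelity of at least order $1/N$.

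---

Geometric frustration makes quantum many-body systems hard to treat numerically, and is therefore a natural target for cold-atom simulators. Bosons on a triangular lattice with sign-inverted hopping are a basic example. They form a chiral superfluid (CSF), which breaks time-reversal symmetry as well as the phase symmetry. Lattice shaking gives access to this state [1], but it heats the gas, and ramps into the chiral phase produce domains [2].

Negative absolute temperatures provide the inverted sign without driving [3–5]. Hasan *et al.* recently used them to locate the transition between the CSF and the Mott insulator (MI) [6]. They entered the CSF from the MI, and the coherence length stayed below about three lattice spacings. Yamamoto, Fukuhara and Danshita had earlier proposed a direct route [7], in which the chiral phase pattern is imprinted on an ordinary superfluid while the interaction is reversed and rescaled. They supported it with time-dependent Gutzwiller simulations. That approximation omits intersite correlations, so it cannot tell whether the imprinted state has the correct ones.

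Here we show that it does not, and we construct a protocol that removes the error. We use two known ideas. The temperature can be inverted without frustration on a bipartite lattice [3,4,7]. A symmetry-breaking bias can also restore adiabaticity at a transition [8], and a small velocity has served to select one minimum of a double-well dispersion [9]. The difficulty is that a superflow can itself decay [10–12], and the sound velocity vanishes exactly where the chirality appears. Our contributions are an explicit path on which the flow stays stable, a many-body error bound for that path, and a lower bound for sudden imprints. All results are analytical. We set $\hbar$ and the lattice constant to one.

## Results

**The model in the frame of the condensate.** Take the lattice vectors $\mathbf a_1=(1,0)$ and $\mathbf a_{2,3}=(-1/2,\pm\sqrt3/2)$. The frustrated Bose-Hubbard model is

$$
H=\sum_{\mathbf k}E(\mathbf k)\,n_{\mathbf k}+\frac U2\sum_i n_i(n_i-1),\qquad
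E(\mathbf k)=2J_1\cos\mathbf k\!\cdot\!\mathbf a_1+2J_2\sum_{j=2,3}\cos\mathbf k\!\cdot\!\mathbf a_j, \tag{1}
$$

with $J_1\ge0$ and $J_2,U>0$. Attractive atoms with natural hoppings realize $-H$, so their state at $T=-0$ is the ground state of $H$. We consider $N$ atoms on a torus of $M=L^2$ sites spanned by $L\mathbf a_2$ and $L\mathbf a_3$, with $L$ even.

For a condensate at momentum $\mathbf Q=(2\pi-2\theta,0)$, define

$$
w=\frac{2J_1}{J_2}\cos\theta,\qquad
\varepsilon_0=E(\mathbf Q),\qquad
v=\frac{\partial\varepsilon_0}{\partial\theta}=4J_2(1-w)\sin\theta. \tag{2}
$$

The flow speed is $|v|/2$. The condensate is at rest on the collinear branch $\theta=0$ and on the chiral branch $w=1$. These branches meet at the Lifshitz point $J_1/J_2=1/2$. Our target is any point $w=1$, $\theta=\theta_f\in(0,\pi/2)$, that is, any anisotropy $J_1/J_2>1/2$. The isotropic lattice has $\theta_f=\pi/3$.

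A tilt $2\dot\theta\sum_i x_in_i$ changes $\theta$ in time. On the torus it is represented by a uniform vector potential. Let $a_p$ annihilate an atom of momentum $\mathbf Q+p$. In this frame the dispersion is

$$
\epsilon_p=E(\mathbf Q+p)-E(\mathbf Q)=s_p+d_p,
$$

with $s_p$ even and $d_p$ odd in $p$. For $g=UN/M$, the Bogoliubov Hamiltonian and its excitation energies are

$$
B=\sum_{p\ne0}\Big[(\epsilon_p+g)a_p^\dagger a_p+\frac g2\big(a_p^\dagger a_{-p}^\dagger+\text{H.c.}\big)\Big],
\qquad \omega_p=\Omega_p+d_p,\quad \Omega_p=\sqrt{s_p(s_p+2g)}. \tag{3}
$$

**A route around the Lifshitz point.** The protocol has two steps.

1. Prepare the ordinary repulsive superfluid at $J_1=0$. Imprint the phase $\pi$ on alternate rows, and reverse the sign of the interaction. The lattice is bipartite, so this maps the initial Hamiltonian exactly to $-H$. The step is exact at any interaction strength and temperature.
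2. At fixed $U$, move $(\theta,w)$ from $(0,0)$ to $(\theta_f,1)$ in a time $\tau$, using the tilt and the lattice depths.

Step 2 cannot be done at rest. For $\theta=0$ and $w>1$, $s_p$ is negative at long wavelengths along $x$, and the condensate is dynamically unstable. We call a point *admissible* if

$$
\begin{aligned}
&\text{(a)}\quad w=1,\quad 0<\theta<\pi/2,\qquad\text{or}\\
&\text{(b)}\quad 0\le w<1,\quad 0\le\theta\le\pi/4,\quad v<2g/3 .
\end{aligned}\tag{4}
$$

An *admissible path* is a smooth family $(\theta,w,J_2)$ of such points, parameterized by $\sigma=t/\tau\in[0,1]$, whose derivatives all vanish at both ends.

Admissible paths exist for every $g>0$ and every target. To construct one, hold $\varepsilon_0<0$ fixed by choosing

$$
J_2=\frac{|\varepsilon_0|\cos\theta}{4\cos^2\theta-w\cos2\theta}\le\frac{|\varepsilon_0|}{3\cos\theta},
\qquad\text{so that}\quad v\le\tfrac43|\varepsilon_0|\tan\theta. \tag{5}
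$$

Pick $\theta_*$ with $0<\tan\theta_*<\min(1,\,g/2|\varepsilon_0|)$. Raise $\theta$ to $\theta_*$ at $w=0$, then raise $w$ to $1$ at $\theta=\theta_*$, and finally move $\theta$ to $\theta_f$ at $w=1$. Each leg starts and stops smoothly. The direction of the first tilt determines the final chirality.

**Theorem 1.** *At every admissible point and for every $p\neq0$,*

$$
s_p>0,\qquad \Omega_p^2-d_p^2\ \ge\ (2g-3v)\,s_p. \tag{6}
$$

*Along an admissible path, $\omega_p\ge c|p|$ with $c>0$ independent of $\sigma$ and $L$.*

Here $|p|$ is the distance from $p$ to the reciprocal lattice. The bound covers the whole Brillouin zone, including the valley of opposite chirality. Hence no process that creates quasiparticles from the condensate conserves energy, even with umklapp. All proofs are given in Methods.

**Gutzwiller analysis.** The same path works in the strongly correlated superfluid, at the level of approximation used in Ref. [7]. Let $f$ be the ground state of

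$$
h_\lambda=\tfrac U2n(n-1)-\mu n-\lambda(b+b^\dagger),
$$

and let $\psi(\lambda)=\langle b\rangle$. A homogeneous Gutzwiller superfluid is a solution $\lambda>0$ of $\lambda=-\varepsilon_0\psi(\lambda)$. In this subsection we replace $UN/M$ by the effective coupling

$$
g=\frac12\Big(\frac1{\psi'(\lambda)}-\frac\lambda{\psi(\lambda)}\Big). \tag{7}
$$

**Theorem 2.** *For every homogeneous Gutzwiller superfluid, $g>0$. Take an admissible path for this $g$ with $\varepsilon_0$ fixed. Then the plane wave with on-site state $f$ solves the time-dependent Gutzwiller equations exactly, at any ramp speed. At each instant, the second variation of the energy at fixed $\mu$ is positive definite, apart from the global phase.*

This holds for all lattice sizes, fillings and anisotropies, and for every $U$ below the mean-field Mott boundary.

**Exact many-body dynamics.** We now drop all approximations. Fix $g>0$ and an admissible path, and set $U=gM/N$. Let $\theta_f\in(2\pi/L)\mathbb Z$, so that the final momenta $\pm\mathbf Q$ fit on the torus. For the isotropic lattice this means that 6 divides $L$.

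The symbol $K$ denotes positive numbers bounded by $CM^b$, where $C$ and $b$ depend only on $g$ and the path. Its value may change from line to line. For $K_m$, the constants may also depend on $m$.

**Theorem 3.** *Let $N\ge K$.*

*(i) The two lowest levels of the final Hamiltonian are split by at most $Ke^{-N/K}$ and lie at least $1/K$ below the next level. Let $\Psi_+$ be the unit vector in this doublet that maximizes $\langle n_{\mathbf Q}\rangle$. It satisfies $\langle N-n_{\mathbf Q}\rangle\le K$.*

*(ii) Start the protocol in the exact ground state of the repulsive bipartite model. For every $m\ge1$ and $\tau\ge1$, the final state obeys*

$$
\min_\alpha\big\|\Psi(\tau)-e^{i\alpha}\Psi_+\big\|\ \le\ K_m\big(\tau^{-m}+\tau e^{-N/K}\big). \tag{8}
$$

In general the flowing condensate is only metastable, so the usual ground-state adiabatic theorem does not apply. The second term in Eq. (8) bounds its decay. Since all constants are polynomial in $M$, the lattice may grow together with the filling.

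**Error floor of sudden imprinting.** Call a state *real* if its density matrix is real in the site-occupation basis. Every thermal state and every nondegenerate ground state of a Bose-Hubbard model with real hoppings is real.

**Theorem 4.** *Fix $M$, $g$ and the target. There is $c>0$ such that, for all large $N$, imprinting the phases $e^{i\mathbf Q\cdot\mathbf r_i}$ on any real state gives a state $\varrho$ with*

$$
1-\langle\Psi_+|\varrho|\Psi_+\rangle\ \ge\ c/N. \tag{9}
$$

This includes the protocol of Ref. [7], for every anisotropy and every choice of initial couplings. On the same lattice, Eq. (8) with $\tau=N^\delta$ gives an infidelity smaller than every power of $1/N$, for any $\delta>0$. Longer ramps make it exponentially small. A protocol that preserves lattice inversion, such as an unbiased ramp from the MI, cannot favor either chirality at all.

**Heating in the thermodynamic limit.** Volume-independent estimates follow within Bogoliubov theory. Along an admissible path, the final excess energy per site satisfies

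$$
\Delta e\le C\tau^{-3}, \tag{10}
$$

uniformly in $L$. This is the power expected for a smooth ramp within a two-dimensional phonon phase [13].

A sudden imprint from a ground state with parameters $s^0_p$ and $g^0$ gives instead

$$
\Delta e=\frac1M\sum_{p\ne0}\Omega_p\sinh^2(r_p-r_p^0),\qquad e^{4r_p}=1+\frac{2g}{s_p},\quad e^{4r^0_p}=1+\frac{2g^0}{s^0_p}. \tag{11}
$$

For the prescription of Ref. [7], this energy is positive in the thermodynamic limit unless $J_1=J_2$. Retuning the initial hoppings can cancel Eq. (11), but it cannot remove the floor (9). One could also imprint an ideal gas and then switch on $U$ in a time $\tau$. In the thermodynamic limit this costs $\Delta e\ge c\tau^{-2}$, which is worse than Eq. (10).

## Discussion

A weak, temporary superflow connects the ordinary superfluid to a CSF of chosen chirality. The protocol uses only the controls assumed in Ref. [7]: a tilt, the hopping amplitudes and one reversal of the interaction. Its only sudden step is exact. It can therefore supply a single-domain initial state for approaching the Mott transition from the superfluid side.

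The results have different ranges of validity. Theorems 3 and 4 concern the exact quantum problem, but Theorem 3 requires a filling that grows polynomially with the lattice size. At unit filling we have proved stability only within the Gutzwiller and Bogoliubov approximations. We do not refine the critical interaction computed in Ref. [7].

We have also assumed a homogeneous gas and an initial $J_1=0$. A small residual $J_1$ turns step 1 into a quench of size $2J_1$, which costs $O(J_1^2)$ by Eq. (11). In a harmonic trap, condition (4) can fail at the dilute edge of the cloud, and that case needs a separate analysis.

## Methods

**Proof of the stability bound.** Put $\xi=-p_x/2$ and $\eta=\sqrt3p_y/2$. Then

$$
E(\mathbf Q+p)=2J_1\cos2(\theta+\xi)-4J_2\cos(\theta+\xi)\cos\eta .
$$

We use the identity

$$
\sin^2\xi+\sin^2\eta+(\cos\eta-\cos\xi)^2=2(1-\cos\xi\cos\eta)=2-\cos p\!\cdot\!\mathbf a_2-\cos p\!\cdot\!\mathbf a_3. \tag{12}
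$$

Separating even and odd parts gives

$$
\begin{aligned}
s_p&=A\sin^2\xi+2J_2\cos\theta\,\big[\sin^2\eta+(\cos\eta-\cos\xi)^2\big],\\
d_p&=4J_2\sin\theta\sin\xi\,(\cos\eta-\cos\xi)+\tfrac v2\sin2\xi,\\
A&=2J_2\big[(1-w)\cos^2\theta+w\sin^2\theta\big]/\cos\theta .
\end{aligned}\tag{13}
$$

At admissible points $A>0$. By Eq. (12) and compactness of the path,

$$
c|p|^2\le s_p\le C|p|^2,\qquad |\partial_\sigma^js_p|\le C_js_p. \tag{14}
$$

Completing a square gives

$$
\begin{aligned}
s_p+d_p={}&2J_2\cos\theta\,\big[(\cos\eta-\cos\xi+\tan\theta\sin\xi)^2+\sin^2\eta\big]\\
&+2J_2(1-w)\frac{\cos2\theta}{\cos\theta}\sin^2\xi+\frac v2\sin2\xi .
\end{aligned}\tag{15}
$$

In case (a) the second line vanishes. Applying Eq. (15) to $\pm p$ gives $|d_p|\le s_p$, which proves Eq. (6).

In case (b) every term but the last is nonnegative. Hence $\delta=|d_p|-s_p\le\frac v2|\sin2\xi|$. If $\delta\le0$, Eq. (6) follows as before. Otherwise $\delta\le v/2$. Since $A\ge2J_2(1-w)\cos\theta$, we also have

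$$
\delta^2\le v^2\sin^2\xi\le\frac{v^2}{A}s_p\le2v\tan\theta\,s_p\le2vs_p .
$$

Thus $d_p^2-s_p^2=2\delta s_p+\delta^2\le3vs_p$, which is Eq. (6). Finally,

$$
\omega_p\ge\Omega_p-|d_p|\ge\frac{(2g-3v)s_p}{2\Omega_p}\ge c|p| .
$$

This proves Theorem 1.

At the target, Eq. (15) shows that $\epsilon_p\ge0$ vanishes only at $p=0$ and at $p_*=-2\mathbf Q$. These minima are nondegenerate and are exchanged by lattice inversion. Neither $p_*$ nor $2p_*$ is a reciprocal lattice vector, because $0<\theta_f<\pi/2$.

**Second variation of the Gutzwiller energy.** We use one external result, due to Farhat, Lemm, Périce and Petrat (Proposition 6 and Lemma 11 of Ref. [14]). For $U>0$, real $\mu$ and $\lambda>0$, the ground state of $h_\lambda$ is nondegenerate, $\psi>0$, and $d(\psi/\lambda)/d\lambda<0$.

Let $R$ be the inverse of $h_\lambda-e$ on the complement of $f$, where $e$ is the ground energy. Perturbation theory gives

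$$
\psi'=\langle(b+b^\dagger)f,R\,(b+b^\dagger)f\rangle>0 .
$$

The cited result says that $\psi'<\psi/\lambda$, so $g>0$. The identity $(h_\lambda-e)nf=\lambda(b^\dagger-b)f$ also gives

$$
\langle(b^\dagger-b)f,R\,(b^\dagger-b)f\rangle=\psi/\lambda .
$$

In the moving frame, the mean field of the homogeneous state is $\varepsilon_0\psi$ on every site. It is constant along the path, so the state is stationary.

For a general product state, write $\langle b_i\rangle=\psi+\delta\psi_i$. Up to a constant, its energy at fixed $\mu$ is exactly

$$
\sum_i\langle h_\lambda\rangle_i+\sum_pE(\mathbf Q+p)|\delta\psi_p|^2 .
$$

Vary $f\to f+\delta f_i$ with $\delta f_i\perp f$. To first order $\delta\psi_i=X_i+iY_i$, where

$$
X_i=\langle(b+b^\dagger)f,\operatorname{Re}\delta f_i\rangle,\qquad Y_i=\langle(b^\dagger-b)f,\operatorname{Im}\delta f_i\rangle .
$$

The Cauchy-Schwarz inequality yields

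$$
\langle\delta f_i,(h_\lambda-e)\delta f_i\rangle\ge\frac{X_i^2}{\psi'}+\frac{\lambda Y_i^2}{\psi}=-\varepsilon_0|\delta\psi_i|^2+2gX_i^2 .
$$

The inequality is strict unless $\delta f_i$ is the unique minimizer at the given $\delta\psi_i$. The second variation is therefore at least $\sum_p\epsilon_p|\delta\psi_p|^2+2g\sum_iX_i^2$.

On the pair $(\delta\psi_p,\delta\psi_{-p}^*)$ this form has diagonal entries $s_p\pm d_p+g$ and off-diagonal entry $g$. Its trace is positive, and its determinant $\Omega_p^2-d_p^2$ is positive by Theorem 1. At $p=0$ the only null direction is a uniform $Y$, the global phase. This proves Theorem 2.

**Proof of the many-body bound.** We combine the excitation representation and number localization of Ref. [15], exponential weights [16], and the standard adiabatic expansion [17]. Related static spectra are treated in Ref. [18].

Let $\mathcal N=\sum_{p\ne0}a_p^\dagger a_p$. Eliminating the mode $p=0$ identifies the $N$-atom space with the sector $\mathcal N\le N$ of the Fock space of the other modes. After subtracting $N\varepsilon_0+g(N-1)/2$, the Hamiltonian is exactly

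$$
\begin{aligned}
\mathsf H={}&\sum(\epsilon_p+g)a_p^\dagger a_p
+\frac g2\sum\Big[a_p^\dagger a_{-p}^\dagger\sqrt{\big(1-\tfrac{\mathcal N}N\big)\big(1-\tfrac{\mathcal N+1}N\big)}+\text{H.c.}\Big]\\
&+\frac g{\sqrt N}\sum\Big[a_p^\dagger a_q^\dagger a_{p+q}\sqrt{1-\tfrac{\mathcal N}N}+\text{H.c.}\Big]
+\frac g{2N}\Big[\sum a_{p+k}^\dagger a_{q-k}^\dagger a_qa_p-3\mathcal N^2+\mathcal N\Big].
\end{aligned}\tag{16}
$$

All operator indices here are nonzero. The operator $\mathsf H$ changes $\mathcal N$ by at most two, and $\|\mathsf H\|\le KN$.

*Step 1: a gap near the condensate.* The transformation $a_p=\beta_p\cosh r_p-\beta_{-p}^\dagger\sinh r_p$ gives $B=E_B+\sum\omega_p\beta_p^\dagger\beta_p$. By Theorem 1, all $\omega_p\ge\omega_*$ for some $\omega_*\in[1/K,1]$. Since $\cosh2r_p\le CL$,

$$
\mathcal N+1\le K(B-E_B+1). \tag{17}
$$

Let $\Pi$ project onto $\mathcal N\le n$, and put $h=\Pi\mathsf H\Pi$ on its range. Equation (16) contains $O(M^3)$ monomials, and one of degree $j$ is controlled by $(\mathcal N+1)^{j/2}$. With Eq. (17), this gives on the range of $\Pi$

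$$
\pm(h-\Pi B\Pi)\le\kappa\,\Pi(B-E_B+1)\Pi,\qquad \kappa=K\sqrt{n/N}.
$$

Choose $n=\lfloor N/K_*\rfloor$, with $K_*\ge4$ polynomial in $M$ and so large that $\kappa\le\omega_*/20$.

Let $e_1\le e_2$ be the lowest eigenvalues of $h$. The min-max principle gives $e_2\ge E_B+0.9\omega_*$. For $e_1$, use the trial vector $\Pi\chi_0$, where $\chi_0$ is the quasiparticle vacuum. Because $(B-E_B)\chi_0=0$, the expectation of $B-E_B$ in $\Pi\chi_0$ equals that in $(1-\Pi)\chi_0$. The latter is at most $K\langle(\mathcal N+1)^2\rangle_{\chi_0}/n\le K/n$. For $N\ge K$ we obtain $e_1\le E_B+0.1\omega_*$, and hence

$$
e_2-e_1\ge\omega_*/2,\qquad \mathcal N+1\le K(h-e_1+1). \tag{18}
$$

Let $\phi_0(\sigma)$ be the normalized ground state of $h$, with phase fixed by $\langle\phi_0,\phi_0'\rangle=0$. Primes now denote $\partial_\sigma$.

*Step 2: exponential localization.* Put $Z=(\mathcal N+1)^{1/2}$. On the circle $|z-e_1|=\omega_*/4$, Eq. (18) gives $\|Z(h-z)^{-1}Z\|\le K$. Conjugation by $e^{a\mathcal N}$ multiplies each term of $h$ by $e^{aj}$ with $|j|\le2$. Thus, for $0<a\le1$,

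$$
\|Z^{-1}(e^{a\mathcal N}he^{-a\mathcal N}-h)Z^{-1}\|\le Ka .
$$

Take $a=1/K$ small enough that the resulting Neumann series converges and that $a\langle\mathcal N\rangle_{\phi_0}\le1$. Define $\|\phi\|_\pm=\|Z^{\pm1}e^{a\mathcal N}\phi\|$. The resolvent on the circle is then bounded by $K$ as a map from the $-$ norm to the $+$ norm.

The derivatives $\partial_\sigma^jh=\sum(\partial_\sigma^j\epsilon_p)a_p^\dagger a_p$ are bounded from $+$ to $-$. The ground-state projector $P$ and the reduced resolvent $G$ are

$$
P=-\oint\frac{dz}{2\pi i}(h-z)^{-1},\qquad G=\oint\frac{dz}{2\pi i}\frac{(h-z)^{-1}}{z-e_1}.
$$

The norm of $P$ from $-$ to $+$ equals $\|\phi_0\|_+\|Ze^{-a\mathcal N}\phi_0\|$. The second factor is at least $e^{-1}$ by Jensen's inequality, so $\|\phi_0\|_+\le K$.

Now differentiate the contour integrals, using $\phi_0'=P'\phi_0$ and $e_1'=\langle\phi_0,h'\phi_0\rangle$. By induction, the $j$th derivatives of $P$ and $G$ (from $-$ to $+$) and of $\phi_0$ (in the $+$ norm) are bounded by $K_j$.

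*Step 3: the adiabatic expansion.* The laboratory Hamiltonian is $-H$. After removing a phase, the Schrödinger equation reads $i\Psi'=-\tau(\mathsf H-e_1)\Psi$. Define

$$
\phi_{j+1}=-iG\phi_j'+c_{j+1}\phi_0,\qquad c_{j+1}'=i\langle\phi_0,(G\phi_j')'\rangle,\quad c_{j+1}(0)=0 .
$$

Then $\langle\phi_0,\phi_j'\rangle=0$ and $i\phi_j'=-(h-e_1)\phi_{j+1}$ for every $j$. Step 2 bounds each $\phi_j$ and its derivatives in the $+$ norm. All derivatives of the $\phi_j$ vanish at both ends of the path.

The vector $\Phi=\sum_{j=0}^m\tau^{-j}\phi_j$ therefore equals $\phi_0(0)$ at $\sigma=0$ and is a multiple of $\phi_0(1)$ at $\sigma=1$. It satisfies

$$
i\Phi'+\tau(\mathsf H-e_1)\Phi=i\tau^{-m}\phi_m'+\tau(1-\Pi)\mathsf H\Phi .
$$

The last term involves only the components of $\Phi$ with $\mathcal N\ge n-1$. Its norm is at most $\tau K_mNe^{-a(n-1)}\le\tau K_me^{-N/K}$.

By Duhamel's formula and unitarity, the exact evolution carries $\phi_0(0)$ to $\phi_0(1)$, up to a phase, with the error in Eq. (8). The same estimate on the boundary term gives

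$$
\|(\mathsf H-e_1)\phi_0\|\le Ke^{-N/K}. \tag{19}
$$

*Step 4: the endpoints.* It remains to compare $\phi_0$ with the true ground states. Let $\mathcal N_*=\mathcal N$ at $\sigma=0$, and $\mathcal N_*=N-\max(n_0,n_{p_*})$ at $\sigma=1$, where $n_p=a_p^\dagger a_p$. We claim that

$$
\mathsf H\ge\mathcal N_*/K-K. \tag{20}
$$

With $\rho_k=\sum_pa_{p+k}^\dagger a_p$, the interaction equals $\frac g{2N}\sum_k\rho_k^\dagger\rho_k-\frac{gM}2$. Keeping only $k=0$ proves Eq. (20) at $\sigma=0$, where $\epsilon_p\ge1/K$ for $p\ne0$.

At $\sigma=1$ the kinetic energy is at least $N_\perp/K$, with $N_\perp=N-n_0-n_{p_*}$. Since $2p_*\not\equiv0$, every term of $\rho_{p_*}$ other than $a_{p_*}^\dagger a_0$ involves a mode outside $\{0,p_*\}$. Consequently

$$
\rho_{p_*}^\dagger\rho_{p_*}\ge\tfrac12n_0n_{p_*}-KN(N_\perp+1).
$$

Keep a fraction $1/K$ of this nonnegative operator, small enough for the kinetic energy to absorb the $N_\perp$ term. Equation (20) then follows from $\mathcal N_*\le2(N_\perp+n_0n_{p_*}/N)$.

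Next let $F_1=\cos\vartheta(\mathcal N_*)$ and $F_2=\sin\vartheta(\mathcal N_*)$, where $\vartheta$ rises linearly from $0$ at $n/2$ to $\pi/2$ at $n$ and is constant elsewhere. Between the sectors $\mathcal N_*=j$ and $\mathcal N_*=k$, the operator $\mathsf H-F_1\mathsf HF_1-F_2\mathsf HF_2$ has the block $[1-\cos(\vartheta_j-\vartheta_k)]\mathsf H_{jk}$. Only $|j-k|\le2$ occurs, so its norm is at most $KN/n^2\le K/N$.

On the range of $F_2$, Eq. (20) gives $\mathsf H\ge e_1+1$ for $N\ge K$, since $e_1\le0$. On the sector $\mathcal N_*\le n$, the compression of $\mathsf H$ consists of $\nu$ uncoupled copies of $h$. Here $\nu=1$ at $\sigma=0$, while $\nu=2$ at $\sigma=1$, where inversion relates the two copies. By Eq. (18) and the min-max principle, $\mathsf H$ has at most $\nu$ eigenvalues below $e_1+\omega_*/4$.

Equation (19) supplies $\nu$ orthonormal approximate eigenvectors: $\phi_0$ and, at $\sigma=1$, its inverted image. Hence exactly $\nu$ eigenvalues lie within $Ke^{-N/K}$ of $e_1$. They are the lowest ones, and their eigenspace is within $Ke^{-N/K}$ of the span of these vectors.

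At $\sigma=1$, the operator $n_0$ is diagonal on that span, with one entry at least $N-K$ and the other at most $n$. Thus $\Psi_+$ is within $Ke^{-N/K}$ of $\phi_0(1)$, up to a phase. Together with Step 3, this proves Theorem 3.

**Three-phonon amplitudes.** Fix $M$ and $\sigma=1$. Let $\chi$ be an eigenvector of $B$ with energy $E_\chi$. All its moments of $\mathcal N$ are finite, so Eq. (16) gives

$$
h\Pi\chi=E_\chi\chi+N^{-1/2}B_3\chi+O(N^{-1}),\qquad B_3=g\sum\big(a_p^\dagger a_q^\dagger a_{p+q}+\text{H.c.}\big).
$$

Taking $\chi=\chi_0$ and using the gap from Step 1, we get $e_1=E_B+O(N^{-1/2})$ and $\phi_0=\chi_0+O(N^{-1/2})$, up to a phase.

Now let $\chi$ contain three quasiparticles with nonzero momenta satisfying $p_1+p_2+p_3\equiv0$. The inner product of the equation above with $\phi_0$ gives

$$
|\langle\chi,\Psi_+\rangle|=\frac{|V|}{\sqrt N\,\sum_j(\Omega_{p_j}+d_{p_j})}+O(N^{-1}),\qquad V=\langle\chi,B_3\chi_0\rangle. \tag{21}
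$$

Insert the Bogoliubov transformation and write $t_j=\tanh r_{p_j}\in(0,1)$. Up to a positive combinatorial factor,

$$
V=-g\,\big(t_1+t_2+t_3-t_1t_2-t_2t_3-t_3t_1\big)\prod_j\cosh r_{p_j}\ \ne\ 0 .
$$

Let $\Theta$ be complex conjugation in the site basis of the moving frame. It reverses all three momenta. This leaves $V$ and the $\Omega_{p_j}$ unchanged and reverses the sign of $\sum_jd_{p_j}$.

Some triple has $\sum_jd_{p_j}\ne0$. Otherwise the odd function $d$ would be additive on a finite group and would vanish, contradicting $d_{p_*}=-s_{p_*}<0$. For such a triple, Eq. (21) shows that $|\langle\chi,\Psi_+\rangle|$ and $|\langle\Theta\chi,\Psi_+\rangle|$ differ by at least $cN^{-1/2}$.

An imprinted real vector $\varphi$ is $\Theta$-invariant in the moving frame, so $|\langle\chi,\varphi\rangle|=|\langle\Theta\chi,\varphi\rangle|$. Therefore $\|\varphi-e^{i\alpha}\Psi_+\|\ge cN^{-1/2}/2$ for every $\alpha$. This gives Eq. (9) for pure states, after redefining $c$. A real density matrix is a mixture of real vectors, so Theorem 4 follows.

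**Bogoliubov estimates.** The term $d_p$ multiplies the conserved quantity $n_p-n_{-p}$ and contributes only a common phase. Apart from that phase, the instantaneous quasiparticle operators evolve as $\beta_p(\sigma)=\alpha\beta_p(0)+\gamma\beta_{-p}^\dagger(0)$, with

$$
\alpha'=i\tau\Omega\alpha+r'\bar\gamma,\qquad \gamma'=i\tau\Omega\gamma+r'\bar\alpha .
$$

By Eq. (14), the derivatives of $r$ and $\ln\Omega$ are bounded uniformly in $p$. In particular $|\alpha|,|\gamma|\le C$. The ratio $z=\gamma/\bar\alpha$ satisfies $|z|<1$ and

$$
z'=2i\tau\Omega z+r'(1-z^2).
$$

For $\tau|p|\ge1$, set $z_1=ir'/(2\tau\Omega)$, $z_2=z_1'/(2i\tau\Omega)$ and $y=z-z_1-z_2$. Then $y'=2i\tau\Omega y-r'z^2-z_2'$, so

$$
|y|'\le C|y|+C(\tau|p|)^{-2}.
$$

Both $z_1$ and $z_2$ vanish at the endpoints. Gronwall's inequality thus bounds the final occupation $|\gamma|^2$ by $C\min\{1,(\tau|p|)^{-4}\}$. At most $CMk^2$ nonzero momenta have $|p|\le k$. Multiplying by $\Omega_p\le C|p|$ and summing gives Eq. (10).

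After a sudden imprint the occupation is $\sinh^2(r_p-r_p^0)$, which gives Eq. (11). It vanishes identically only if $s_p/g=s_p^0/g^0$. The function $s_p$ is the dispersion of an ordinary lattice with hoppings $(-J_1\cos2\theta_f,\ J_2\cos\theta_f)$. Reference [7] starts from $(J_1,J_2)$ and rescales only the interaction and the trap. The two functions are proportional only if $-\cos2\theta_f=\cos\theta_f$, that is, only if $J_1=J_2$.

Finally, consider a ramp with bounded couplings that starts from the ideal gas. Put $X=a_p+a_{-p}^\dagger$ and $Y=a_p-a_{-p}^\dagger$. Up to a common phase and an overall sign,

$$
i\dot X=s_pY,\qquad i\dot Y=(s_p+2g(t))X,
$$

and initially $\langle X^\dagger X\rangle=\langle Y^\dagger Y\rangle=1$. Since $s_p\le C|p|^2$, integrating these equations shows that $\langle X^\dagger X\rangle\ge1/2$ throughout the ramp when $|p|\le c/\tau$. The final excess energy of such a pair of modes is

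$$
\tfrac{s_p}2\langle Y^\dagger Y\rangle+\big(\tfrac{s_p}2+g\big)\langle X^\dagger X\rangle-\Omega_p\ \ge\ g/4
$$

for large $\tau$. In the thermodynamic limit there are of order $\tau^{-2}$ such pairs per site, so $\Delta e\ge c\tau^{-2}$.
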